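\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Heisenberg-limited entanglement in minimal time in spinor Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast collisions can entangle a single-mode spin-1 condensate of $N$ atoms when arbitrary single-atom fields are applied. If $c$ is the spin-mixing rate, no field brings the squeezing parameter below $e^{-2ct}/4$. We prove that the Heisenberg limit can be reached in the shortest time this bound allows, $[1+o(1)]\ln N/(2c)$. Both spin-nematic squeezing parameters are reduced to $[\kappa+o(1)]/N$ with $\kappa<3.83$, which for odd $N$ is the minimum over all states of zero magnetization, and the three-mode entanglement is asymptotically maximal. The same time is necessary and sufficient for preparing the many-body singlet, or any other fixed low-spin state, with fidelity tending to one.
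\end{abstract}
\maketitle

Coherent collisions in a Bose-Einstein condensate (BEC) have become one of the main sources of many-particle entanglement for precision measurement [1,2]. These collisions are weak, and the entanglement must be built up before losses and noise destroy it. For a given interaction one therefore wants to know how much entanglement it can produce, and how soon.

For a spin-1 BEC, Duan, Cirac, and Zoller [3] found that free evolution from the $m_f=0$ level squeezes two collective spins at once and entangles the three Zeeman modes. Their mechanism is one-axis twisting [4]. With $N$ atoms and a spin-mixing rate $c$, it gives a squeezing parameter of order $N^{-2/3}$ after a time of order $N^{1/3}/c$. Such spin-nematic squeezing has since been observed [5], and the same exponent governs recent proposals for spinor gases [6]. The singlet ground state [7], whose gap is of order $c/N$, was set aside in Ref.~[3] as too hard to reach. Numerically designed shortcuts to it are now known [8], of which that of Xu {\it et al.} takes about four seconds for $10^3$ sodium atoms.

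More is known for two-level atoms. A constant field makes the squeezing exponentially fast, at the largest rate possible in the Gaussian approximation [9], but the squeezing then stops at $N^{-1/2}$ [10]. Rapid pulses produce two-axis countertwisting, which is found numerically to reach the Heisenberg scaling $1/N$, but at two thirds of that rate [4,11]. Opatrn\'y [9] proposed to start with the fast dynamics and switch to the deep one, and optimized sequences have been studied numerically [12]. For general all-to-all couplings, a time of order $(\ln N)/c$ is needed to create macroscopic fluctuations [13], and this order was recently proved sufficient for Greenberger-Horne-Zeilinger encoding [14]. To our knowledge, it has remained open whether the greatest depth of squeezing is compatible with the greatest rate.

Here we prove that it is, for the spin-1 BEC. We obtain the minimal time including the coefficient of $\ln N$, and for odd $N$ the minimal squeezing parameter including the coefficient of $1/N$. We also show that the singlet can be prepared in the same time, which is exponentially shorter than its inverse gap.

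We begin with the measures of entanglement, which are those of Ref.~[3]. Let $a_\alpha$ ($\alpha=0,\pm1$) be the Zeeman modes and $N_\alpha=a_\alpha^\dagger a_\alpha$. For a $3\times3$ matrix $P$ write $\hat P=\sum P_{\alpha\beta}a_\alpha^\dagger a_\beta$, so that the total spin is ${\bf L}=\hat{\bf S}$. Any two orthogonal levels define a collective spin with orthogonal components $J_1,J_2,J_3$, and a squeezing parameter [15]
\begin{equation}
\xi=\frac{N\,{\rm Var}(J_1)}{\langle J_2\rangle^2+\langle J_3\rangle^2}. \tag{1}
\end{equation}
We write $\xi_\pm$ for the levels $(|{+1}\rangle\pm|{-1}\rangle)/\sqrt2$ and $|0\rangle$, with $J_1=L^x/2$ and $L^y/2$, respectively. Other quadrature angles differ only by a phase shift of $|0\rangle$. The three-mode entanglement $E_3$ of a pure state is the geometric mean of the entropies of the three modes. At fixed $N$ these are the Shannon entropies of the $N_\alpha$, so $E_3\le\log_2(N+1)$.

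The physical system is the single-mode condensate of Refs.~[3,7] in an external field ($\hbar=1$),
\begin{equation}
H(t)=\lambda{\bf L}^2+\hat h(t),\qquad c=2\lambda N. \tag{2}
\end{equation}
We take $\lambda>0$ and put $\epsilon=1/N$. The control $h(t)$ is any Hermitian matrix, and instantaneous pulses are allowed. Spin rotations and the quadratic Zeeman shift together generate all such pulses. The initial state $\Omega$ has every atom in $|0\rangle$. Constants $C$ are independent of $N$, and global phases are ignored. For any state with $L^z=0$, symmetry about the $z$ axis gives
\begin{equation}
N\xi_\pm=\frac{2\langle{\bf L}^2\rangle}{(3\epsilon\langle N_0\rangle-1)^2}. \tag{3}
\end{equation}

To compare different $N$ we use a rotor picture, in the spirit of Ref.~[16]. The total-spin states $|l,m\rangle$, $l=N,N-2,\dots$, are identified with the spherical harmonics $Y_{lm}({\bf n})$, where ${\bf n}=(x,y,z)$ and the sphere has unit measure. A state is then a function of parity $(-1)^N$, and ${\bf L}^2=-\Delta$. Limits are taken at fixed parity, and ${\cal H}^j$ is the space with norm $\|(1+{\bf L}^2)^{j/2}f\|$. If $Q$ is real, symmetric, and traceless in the Cartesian basis, then with suitable phases
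\begin{gather}
\langle l',m'|\hat Q|l,m\rangle=\mu_{l'l}\langle Y_{l'm'}|{\bf n}\cdot Q{\bf n}|Y_{lm}\rangle, \tag{4}\\
\mu_{ll}=N+\tfrac32,\quad \mu_{l+2,l}=\sqrt{(N-l)(N+l+3)}. \notag
\end{gather}
These are the standard quadrupole matrix elements in the $N$th shell of the three-dimensional oscillator. Thus $\epsilon\hat Q$ converges strongly to multiplication by ${\bf n}\cdot Q{\bf n}$, with or without the trace condition. In particular $\epsilon N_0\to z^2$. In view of Eq.~(3) we define
\begin{equation}
F[f]=\frac{2\|\nabla f\|^2}{(3\|zf\|^2-1)^2},\qquad \kappa=\inf F[f], \tag{5}
\end{equation}
where the infimum is over normalized odd functions $f(z)$ in ${\cal H}^1$. The trial function $f\propto z+z^3+z^5$ gives $\kappa<3.83$.

We will establish three results.

(A) For every $N$, every control, and every pair of levels,
\begin{equation}
\xi(t)\ge\tfrac14e^{-2ct},\qquad E_3(t)\le\log_2\big(5\sqrt N e^{ct}\big). \tag{6}
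\end{equation}

(B) There are controls of duration
\begin{equation}
T=[1+o(1)]\,\frac{\ln N}{2c} \tag{7}
\end{equation}
after which $N\xi_\pm\to\kappa$ and $E_3/\log_2N\to1$. By (A), neither limit can be reached with a smaller coefficient of $\ln N$. For odd $N$, every state with $L^z=0$ has $N\xi_\pm\ge\kappa-o(1)$, however it is prepared.

(C) Any fixed normalized function $f$ of parity $(-1)^N$ can be prepared in the time (7) with fidelity tending to one. Conversely, a fidelity bounded away from zero requires $2cT\ge\ln N-C$. The singlet is the case $f=1$.

We first prove the lower bounds on the time. Let $P_\mu$ be a basis of traceless Hermitian matrices with ${\rm tr}\,P_\mu P_\nu=\delta_{\mu\nu}$, and define the one-body density matrix by $\langle\hat P\rangle={\rm tr}\,\Gamma P$. The SU(3) Casimir relation gives
\[
V\equiv\sum_\mu{\rm Var}(\hat P_\mu)=N(N+2)-{\rm tr}\,\Gamma^2 ,
\]
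and $V(0)=2N$. The control does not change ${\rm tr}\,\Gamma^2$. The matrices $M_a=i[S^a,\Gamma]$ obey $\langle\hat M_a\rangle=0$, so
\[
\dot V=-2\langle i[H,\hat\Gamma]\rangle=-4\lambda\sum_a{\rm Cov}(L^a,\hat M_a),
\]
with the symmetrized covariance. At a given time, choose the $P_\mu$ to diagonalize this covariance. In the Cartesian basis $\sum_a{\rm tr}(S^aP)S^a=P-P^{\sf T}$, and therefore
\begin{equation}
\dot V=4\lambda\sum_\mu{\rm Var}(\hat P_\mu)\;i\,{\rm tr}\big(\Gamma[P_\mu,P_\mu^{\sf T}]\big). \tag{8}
\end{equation}
The eigenvalues of $P_\mu$ and $P_\mu^{\sf T}$ span an interval of length at most $\sqrt2$. Their variances in the single-atom state $\Gamma/N$ are thus at most $1/2$, and the uncertainty relation bounds the modulus of the trace in Eq.~(8) by $N$. Hence $\dot V\le2cV$ and
\begin{equation}
V(t)\le2Ne^{2ct}. \tag{9}
\end{equation}

In Eq.~(1) we may rotate about the first axis so that $\langle J_2\rangle=0$. The uncertainty relation then gives $\xi\ge N/[4{\rm Var}(J_2)]\ge N/(2V)$. Also ${\rm Var}(N_\alpha)\le2V/3$, and an integer variable of variance $v$ has entropy at most $\frac12\log_2[2\pi e(v+1/12)]$. This proves (A).

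If the converse in (C) failed, Eq.~(9) would give a subsequence with ${\rm Var}(\epsilon N_0)\to0$. Along a further subsequence, $\langle\epsilon N_0\rangle$ would tend to some $\nu$, and the states would converge weakly to some $g\ne0$ with $(z^2-\nu)g=0$. This is impossible.

Next we list the available dynamics. We say that an anti-Hermitian $Z$ has cost $\tau$ if, at fixed $N$ and for $s\ge0$, controls of duration $s\tau/c$ approximate $e^{sZ}$ arbitrarily well. One-body generators are free. By the Trotter formula, any average of SU(3) conjugates of $-i\epsilon{\bf L}^2/2$ has cost one. We always take the approximation error to be $o(\epsilon)$, so that it vanishes in ${\cal H}^1$.

Any fixed Hermitian two-body operator, multiplied by $\pm i\epsilon$, has a cost independent of $N$. This follows from a standard averaging argument [17]. Since $6\otimes\bar6=1\oplus8\oplus27$, two-body operators modulo one-body operators form the irreducible representation $27$. The orbit of ${\bf L}^2$ spans this space and has mean zero, so its convex hull contains a neighborhood of zero.

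Two generators are central. Put
\[
k=\tfrac12(N-N_0),\quad B=-\epsilon a_{+1}^\dagger a_{-1}^\dagger a_0^2,\quad K=B-B^\dagger .
\]
The sector $L^z=0$ has a basis $|k\rangle$ with $B|k\rangle=b_k|k+1\rangle$, where
\begin{equation}
b_k=(k+1)\sqrt{(1-2\epsilon k)(1-2\epsilon k-\epsilon)}. \tag{10}
\end{equation}
In this sector $\epsilon{\bf L}^2/2=1+(2-\epsilon)k-4\epsilon k^2-B-B^\dagger$. We cancel the linear term by a quadratic Zeeman shift and change $B$ into $-iB$ by a phase pulse. This realizes
\begin{equation}
X=K+4i\epsilon k^2 \tag{11}
\end{equation}
at cost one.

The countertwisting generator $K$ is obtained by adapting Ref.~[11]. We have ${\bf L}^2=N(N+1)-A^\dagger A$ with $A=a_0^2-2a_{+1}a_{-1}$, and pulses can turn $A$ into $a_{+1}^2\pm2a_0a_{-1}$. The mean of $A^\dagger A$ over these two frames is $N_{+1}(N_{+1}-1)+4N_0N_{-1}$, which yields the generator $-\frac72i\epsilon k^2$ up to one-body terms. Alternating $X$ and these two frames for times in the ratio $7:4:4$ therefore realizes $K$ at cost $15/7$.

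We will also use the generators $i\epsilon\hat Q$ and $-\frac i2\{\epsilon\hat Q,L^a\}$, with $Q$ real symmetric. They have bounded cost. Let $q={\bf n}\cdot Q{\bf n}$. By Eq.~(4), their matrix elements converge to those of $iq$ and of
\begin{equation}
D_{\bf v}=-{\bf v}\cdot\nabla-\tfrac12{\rm div}\,{\bf v},\qquad {\bf v}=q\,{\bf e}_a\times{\bf n}. \tag{12}
\end{equation}
The unitary $e^{sD_{\bf v}}$ carries the density $|f|^2$ along the vector field ${\bf v}$. Likewise $K=\frac\epsilon4[N_0,{\bf L}^2]$ converges to $D_{\bf v}$ with ${\bf v}=-\nabla z^2/2$. This last flow multiplies $u=z^{-2}-1$ by $e^{2s}$.

Let $D_N$ be any of these generators, extended by zero to $l>N$, and let $D$ be its limit. Then for fixed $s$
\begin{equation}
e^{sD_N}f_N\to e^{sD}f\ \ \text{in }{\cal H}^1\quad\text{if } f_N\to f\ \text{in }{\cal H}^1. \tag{13}
\end{equation}
Indeed, $D_N$ changes $l$ by at most two, and its blocks have norm at most $C(l+1)$. With $\Lambda=(1+{\bf L}^2)^{1/2}$, the operator $[\Lambda,D_N]\Lambda^{-1}$ is thus uniformly bounded, and $e^{sD_N}$ has norm at most $e^{C|s|}$ on ${\cal H}^1$. For smooth $f$ the difference of the two evolutions is $\int_0^se^{(s-s')D_N}(D_N-D)e^{s'D}f\,ds'$, which vanishes by dominated convergence. Density gives Eq.~(13).

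The construction has three steps. We solve the evolution under $K$, then reproduce it at the rate of $X$, and finally reshape the resulting wave function.

The first step is to show that, for fixed $\sigma>0$ and $r_\sigma=\frac12\ln(2\sigma N)$,
\begin{equation}
e^{r_\sigma K}\Omega\to f_\sigma=\sqrt{\frac{2}{\sigma z^3}}\,\exp\Big(-\frac{1-z^2}{2\sigma z^2}\Big)\quad\text{in }{\cal H}^1. \tag{14}
\end{equation}
The formula holds for $z>0$ and is extended by parity. The spreading of a wave packet along an unstable manifold is familiar in semiclassical physics [18]. Here we must control ${\bf L}^2$ as well, since an error of norm $1/N$ could already change $N\xi_\pm$.

Let $I_\pm=a_{+1}^\dagger a_0\pm a_0^\dagger a_{-1}$, so that $\sqrt2I_+$ is the spin raising operator. The canonical commutation relations give $[k,I_+]=I_-/2$, $[I_+,I_-]=-2a_{+1}^\dagger a_{-1}$, and
\[
[K,I_+]=(1-\tfrac\epsilon2-4\epsilon k)I_++\epsilon(L^z+\tfrac12)I_- .
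\]
Take a unit vector $\phi$ with $L^z=0$ and $k\le2$. For $m=0,1,2$, the vectors $\phi_m(r)=I_+^me^{rK}\phi$ obey
\begin{equation}
\partial_r\phi_m=\big[K-m(1-\tfrac\epsilon2-4\epsilon k)\big]\phi_m+s_m, \tag{15}
\end{equation}
where $s_0=0$, $s_1=-\frac32\epsilon I_-\phi_0$, and $s_2=-6\epsilon I_-\phi_1+3\epsilon a_{+1}^\dagger a_{-1}\phi_0$. The operators in these sources are uniformly bounded and change $k$ by at most $1/2$.

Set $y_m=\|e^{\beta(r)k}\phi_m\|$, where $\beta(0)=1$ and $\beta'=-2\sinh\beta-8\epsilon$ until $\beta$ reaches zero. This happens at
\[
r_0=\int_0^1\frac{d\beta}{2\sinh\beta+8\epsilon}=\tfrac12\ln N+O(1),
\]
and afterwards we keep $\beta=0$. In every $L^z$ sector the matrix element of $B$ from $k$ to $k+1$ has modulus at most $k+1$. The Hermitian part of $e^{\beta k}Ke^{-\beta k}$ is therefore $(B+B^\dagger)\sinh\beta\le(2k+1)\sinh\beta$. Before $r_0$, our choice of $\beta'$ absorbs all terms proportional to $k$. After $r_0$ we use $\epsilon k\le1/2$. The result is
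\[
y_m'\le(\eta-m)y_m+C\sum_{j<m}y_j,
\]
with $\eta=\sinh\beta+\epsilon$ before $r_0$ and $\eta=4+\epsilon$ after it. The integral of $\eta$ up to $r_\sigma$ is bounded, and $y_m(0)\le CN^{m/2}$. Successive integration gives $y_m\le C(1+\sqrt Ne^{-r})^m$. Since $4\|\phi_2\|^2=\langle{\bf L}^2({\bf L}^2-2)\rangle$, we conclude that
\begin{equation}
\|e^{r_\sigma K}\phi\|_{{\cal H}^2}\le C. \tag{16}
\end{equation}

By compactness, every subsequence of $e^{r_\sigma K}\Omega$ has a further subsequence converging in ${\cal H}^1$ to some $f(z)\in{\cal H}^2$. This limit is continuous. It is also real, because $K$ and $N_0$ are real matrices in the basis $|l,0\rangle$ and $\Omega$ is a nondegenerate eigenvector of $N_0$.

To identify $f$, we compare with the two-mode squeezed vacuum $\chi_k=\tanh^kr/\cosh r$, which satisfies
\[
\chi_k'=k\chi_{k-1}-(k+1)\chi_{k+1}=\frac{k\chi_{k-1}}{\cosh^2r}-\chi_{k+1}
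\]
and $\|(k+1)^m\chi\|\le C_me^{2mr}$. Put $b_k=0$ for $2k>N-2$, and $g_k=\min(2\epsilon k,1)$. Both $b_k/(k+1)$ and $b_{k-1}/k$ equal $1-g_k+O(\epsilon)$, uniformly in $k$. Thus
\[
(K\chi-\chi')_k=-g_k\chi_k'+O(\epsilon)\,[k\chi_{k-1}+(k+1)\chi_{k+1}],
\]
which has norm at most $C\epsilon e^{2r}$. Integration gives $\|e^{r_{\sigma'}K}\Omega-\chi(r_{\sigma'})\|\le C\sigma'$, with $C$ independent of $\sigma'$.

Under $\chi(r_{\sigma'})$, the variable $2\epsilon k/\sigma'$ tends to a unit exponential variable as $N\to\infty$. Under $e^{r_{\sigma'}K}\Omega$, by Eq.~(13), it tends in distribution to $w/(1+\sigma'w)$, where $w=u/\sigma$ is distributed according to $|f|^2$. Letting $\sigma'\to0$ shows that $w$ is a unit exponential variable, which means $|f|=|f_\sigma|$. Since $f$ is real and continuous, $f=\pm f_\sigma$. This proves Eq.~(14).

The $7:4:4$ cycle thus already gives Heisenberg scaling. Direct integration yields
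\begin{equation}
N\xi_\pm\to F[f_\sigma]=\frac{2/\sigma+2+9\sigma/2}{\big(3\int_0^\infty\frac{e^{-w}dw}{1+\sigma w}-1\big)^2}, \tag{17}
\end{equation}
which is about $5.1$ at $\sigma=1/4$. For $N=10^5$ this limiting formula is almost ten times below the one-axis value $(3/N)^{2/3}/2$ [3,4]. The time, however, exceeds (7) by the factor $15/7$.

The second step removes this factor. The term $k^2$ in $X$ bends the state and spoils the squeezing. We let it act, and undo the bending with an operation of bounded duration. Precisely, fix $0<\delta<1$ and put $r_1=\frac12(1-\delta)\ln N$. We will find a unitary $W$ such that $W$ and $W^\dagger$ take a time independent of $N$, and
\begin{equation}
e^{(r_\sigma-r_1)K}\,We^{r_1X}W^\dagger\Omega\to f_\sigma\quad\text{in }{\cal H}^1. \tag{18}
\end{equation}
The total duration then satisfies $cT\le(\frac12+\frac47\delta)\ln N+C$. The operator $W$ is a quantum Birkhoff transformation [19], and the point is that it can be built from the available generators.

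We work at $L^z=0$ and at first regard $\epsilon$ as a formal variable. The relations $[k,B]=B$, $B^\dagger B=b_k^2$, and $BB^\dagger=b_{k-1}^2$ are polynomial. They reduce every polynomial in $\epsilon,k,B,B^\dagger$ to a unique combination of the monomials $\epsilon^jB^mk^n$ and their adjoints. Give $k,B,B^\dagger$ weight $1$ and $\epsilon$ weight $-1$. By Eq.~(10), this reduction never raises the weight, and a commutator has weight at least one less than the corresponding product. Let $\mathfrak g_j$ consist of the anti-Hermitian polynomials of weight at most one that are divisible by $\epsilon^j$. Then $[\mathfrak g_i,\mathfrak g_j]\subset\mathfrak g_{i+j}$, and $\mathfrak g_0/\mathfrak g_p$ is a finite-dimensional Lie algebra for each $p$.

At $\epsilon=0$, the operators $k+\frac12$, $B$, and $B^\dagger$ span the complexified algebra su(1,1). It acts by commutators on the space ${\cal P}_d$ of polynomials of degree at most $d$. This space has dimension $(d+1)^2$ and contains the highest-weight vectors $1,B,\dots,B^d$. It is therefore the sum of the irreducible representations of dimensions $1,3,\dots,2d+1$, each occurring once. We draw two consequences.

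First, the elements $\epsilon^jK$, $i\epsilon^jk$, $i\epsilon^{j+1}k^2$, and $i\epsilon^j$ ($j\ge0$), all of bounded cost with either sign, generate $\mathfrak g_0/\mathfrak g_p$. To see this, consider the generated elements that lie in $\mathfrak g_j$. Their coefficients of $\epsilon^j$ span an invariant subspace of ${\cal P}_{j+1}$. We have $[k,K]=B+B^\dagger$, and $n$ commutators with $\epsilon k^2$ turn $B$ into $\epsilon^nB(2k+1)^n$. The subspace thus contains an element of each exact degree $0,\dots,j+1$, so it is all of ${\cal P}_{j+1}$. A connected Lie group is generated by any one-parameter subgroups whose generators generate its Lie algebra. Hence every inner automorphism of $\mathfrak g_0/\mathfrak g_p$ is produced by a finite product of exponentials of the listed elements, with coefficients independent of $N$.

Second, $[K,\,\cdot\,]$ has eigenvalues $0,\pm2$ on su(1,1). It is therefore diagonalizable on ${\cal P}_d$, with a kernel of dimension $d+1$ spanned by $1,K,\dots,K^d$. Every anti-Hermitian element of ${\cal P}_d$ can thus be written as $[K,G]+\pi(K)$, where $\pi$ is a polynomial and $G,\pi(K)\in{\cal P}_d$ are anti-Hermitian.

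Now $X-K\in\mathfrak g_1$. For $j=1,\dots,p-1$ in turn, write the coefficient of $\epsilon^j$ as $[K,G]+\pi_j(K)$. Conjugation by $\exp(\epsilon^jG)$ removes the commutator and leaves lower orders unchanged. We obtain a finite product $W$ of available exponentials that transforms $X$, modulo $\mathfrak g_p$, into
\begin{equation}
X'=K+\sum_{j=1}^{p-1}\epsilon^j\pi_j(K),\qquad \deg\pi_j\le j+1. \tag{19}
\end{equation}

To turn this formal identity into an estimate we need moment bounds. Let $Z$ be $K$ or $X$, and $\psi=e^{rZ}\phi$. Since $b_k\le k+1$, any increasing function $\omega_k$ obeys
\[
|\partial_r\langle\omega_k\rangle|\le\sum_k(\omega_{k+1}-\omega_k)(k+1)\big(|\psi_k|^2+|\psi_{k+1}|^2\big).
\]
For $\omega_k=(k+1)^m$ the right side is at most $2m\langle(k+1)^m\rangle+C_m\langle(k+1)^{m-1}\rangle$. Induction on $m$ gives
\begin{equation}
\|(k+1)^me^{rZ}\phi\|\le C_me^{2m|r|}\|(k+1)^m\phi\|. \tag{20}
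\end{equation}
In particular, each factor of $W$ and its inverse are uniformly bounded in these weighted norms.

Because $\epsilon(k+1)\le1$, each $R\in\mathfrak g_p$ satisfies
\begin{equation}
\|R\phi\|\le C\epsilon^p\|(k+1)^{p+1}\phi\|. \tag{21}
\end{equation}
The same bound holds for the operator $R=WXW^\dagger-X'$. Indeed, consider one factor $e^{sZ}$ of $W$ and an element $G(0)\in\mathfrak g_0$. Let $G(s)$ solve the linear equation $G'=[Z,G]$ with the terms in $\mathfrak g_p$ dropped. Then $e^{sZ}G(0)e^{-sZ}-G(s)$ equals
\[
\int_0^se^{(s-s')Z}\big([Z,G(s')]-G'(s')\big)e^{-(s-s')Z}ds'.
\]
The bracket stays in a bounded, finite-dimensional subset of $\mathfrak g_p$, and conjugation by the factors of $W$ preserves the form of Eq.~(21). The claim follows by induction on the number of factors.

Choose $p$ with $\delta(p+1)\ge3$. Duhamel's formula and Eqs.~(20) and (21) give
\begin{align}
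\|(We^{r_1X}W^\dagger-e^{r_1X'})\Omega\|&\le\int_0^{r_1}\|RWe^{rX}W^\dagger\Omega\|\,dr\notag\\
&\le C\epsilon^pe^{2(p+1)r_1}\le C\epsilon^2. \tag{22}
\end{align}
Since $X'$ commutes with $K$, Taylor's formula for the unitary $e^{r_1(X'-K)}$ shows that the left side of Eq.~(18) is
\[
e^{r_\sigma K}\Omega+\epsilon r_1e^{r_\sigma K}\pi_1(K)\Omega+O(\epsilon^2\ln^2N).
\]
The last term vanishes in ${\cal H}^1$ because $l\le N$. The vector $\pi_1(K)\Omega$ has bounded norm and $k\le2$, so the middle term vanishes by Eq.~(16). Equation (18) now follows from Eq.~(14).

The third step reshapes $f_\sigma$ in a time independent of $N$. We combine transport of the density with changes of phase, an idea used by Beauchard and Pozzoli [20] for single-particle Schr\"odinger equations. Let ${\cal G}$ be the strong closure on ${\cal H}^1$ of the finite products of $e^{iq}$ and $e^{sD_{\bf v}}$, with ${\bf v}$ as in Eq.~(12). By Eq.~(13), any $U\in{\cal G}$ can be applied to $f_\sigma$ for large $N$, to any fixed accuracy in ${\cal H}^1$, in bounded time.

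Consider the operators $D=D_{\bf v}+i\Phi$, with smooth real ${\bf v}$ and $\Phi$ invariant under ${\bf n}\to-{\bf n}$. Those whose flows lie in ${\cal G}$ form a Lie algebra, by the product formulas for sums and commutators. These formulas converge strongly on ${\cal H}^1$, since each of their $n$ steps is a change of variables times a multiplier, both within $O(1/n)$ of the identity and $o(1/n)$ of the exact step in the $C^2$ norm. The algebra is closed under smooth limits, because flows depend continuously on ${\bf v}$ and $\Phi$. We claim that it contains every such $D$.

Under rotations, the invariant vector fields decompose into inequivalent irreducible spaces ${\cal V}_l$, $l\ge1$. These are spanned by $\nabla Y_{lm}$ for even $l$ and by ${\bf n}\times\nabla Y_{lm}$ for odd $l$. The Lie algebra generated by the fields in Eq.~(12) is rotation invariant. With ${\bf R}_a={\bf e}_a\times{\bf n}$, the identities $\nabla Y=\sum_a({\bf R}_a\cdot\nabla Y){\bf R}_a$ and ${\bf n}\times\nabla Y=-\sum_a(\partial_aY){\bf R}_a$ for polynomials $Y$ show that it contains ${\cal V}_1$, ${\cal V}_2$, and ${\cal V}_3$.

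Put $\zeta=x+iy$, ${\bf v}_1=\nabla\zeta$, and ${\bf v}_2={\bf n}\times\nabla\zeta$. Then ${\bf v}_1\cdot\nabla\zeta=-\zeta^2$, ${\bf v}_2\cdot\nabla\zeta=0$, ${\bf v}_2\cdot\nabla z=i\zeta$, and $[{\bf v}_1,{\bf v}_2]=0$. It follows that
\begin{align}
{\rm div}\,[\zeta^2{\bf v}_2,\nabla(z\zeta)]&=-6i\zeta^4,\notag\\
[\zeta{\bf v}_1,\zeta^{l-1}{\bf v}_1]&=-(l-2)\zeta^{l+1}{\bf v}_1, \tag{23}\\
[\zeta{\bf v}_1,\zeta^{l-1}{\bf v}_2]&=-(l-1)\zeta^{l+1}{\bf v}_2.\notag
\end{align}
The first line shows that $[{\cal V}_3,{\cal V}_2]$ has a component in ${\cal V}_4$. The second then supplies all higher even $l$, and the third all higher odd $l$. We thus obtain every ${\bf v}$. We also obtain every $\Phi$, since $[D_{\bf v},iq]=-i{\bf v}\cdot\nabla q$ and $\sum_{a,b}|\nabla(n_an_b)|^2=4$. This proves the claim.

Densities can now be moved by Moser's method [21]. Given smooth even probability densities $\rho_0$ and $\rho_1$, set
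\begin{equation}
{\bf j}=\nabla\Delta^{-1}(\rho_0-\rho_1),\qquad \rho_s=(1-s)\rho_0+s\rho_1 . \tag{24}
\end{equation}
Then $\partial_s\rho_s+{\rm div}\,{\bf j}=0$. If both densities are positive on the support of ${\bf j}$, the field ${\bf j}/\rho_s$ is smooth and its flow carries $\rho_0$ to $\rho_1$. The corresponding unitary is a limit of products of flows with constant fields, so it lies in ${\cal G}$.

To prove (C), approximate $|f_\sigma|$ and $|f|$ in ${\cal H}^0$ by smooth, strictly positive, normalized even functions. Equation (24) provides $U\in{\cal G}$ with $|Uf_\sigma|$ arbitrarily close to $|f|$. The relative phase of $f$ and $Uf_\sigma$ is an even measurable function, so a smooth factor $e^{i\Phi}$ corrects it to any accuracy. For each accuracy and each $\delta$, the total duration obeys $cT\le(\frac12+\frac47\delta)\ln N+C$. Letting the error and $\delta$ decrease sufficiently slowly with $N$ gives Eq.~(7).

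For (B) we need the approximation in ${\cal H}^1$. Take $f$ with $F[f]$ close to $\kappa$. Replace it by $|f|$ on $z>0$, which does not increase $F$, and extend it with parity $(-1)^N$. Since $f$ vanishes on the equator, we may further assume that it is smooth, nonnegative for $z>0$, and zero near the equator. Let $\theta_\tau(z)=\theta(z/\tau)$, where $0\le\theta\le1$ is a smooth even cutoff of compact support that equals one near zero. Put
\[
g=\alpha f+[\tau+(1-\tau)\theta_\tau]f_\sigma ,
\]
with $\alpha>0$ fixed by normalization. As $f_\sigma$ vanishes to all orders at $z=0$, we have $g\to f$ in ${\cal H}^1$ when $\tau\to0$. The densities $f_\sigma^2$ and $g^2$ are positive off the equator, agree near it, and give each hemisphere the same weight. The current ${\bf j}$ runs along meridians and hence vanishes near the equator. Equation (24) therefore takes $f_\sigma$ exactly to $g$.

In Eq.~(1) for $\xi_\pm$, the operator $J_1$ is a component of ${\bf L}/2$, while $J_2$ and $J_3$ have the form $\hat Q$. The large-$N$ limit of $N\xi_\pm$ is thus continuous in ${\cal H}^1$ near $f$, where it equals $F[f]$. The same slow limit as before gives $N\xi_\pm\to\kappa$ in the time (7).

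For $E_3$, let $\psi_k$ be the amplitudes of $f$ truncated to $l\le N$. Then
\[
\sum_k(k+1)\big|\sqrt{N-2k}\,\psi_k-\sqrt{N-2k-1}\,\psi_{k+1}\big|^2=\tfrac12\langle{\bf L}^2\rangle
\]
is bounded. On the range $\gamma\le2\epsilon k\le1-\gamma$ this implies $\sum|\psi_{k+1}-\psi_k|^2\le C_\gamma\epsilon^2$. The Cauchy-Schwarz inequality and normalization then give $|\psi_k|^2\le C_\gamma\epsilon$ there. The limiting weight of this range tends to one as $\gamma\to0$, so each mode has entropy $[1-o(1)]\log_2N$. By Fannes' inequality, a vanishing error in the state changes these entropies by $o(\log N)$.

It remains to show that $\kappa$ is optimal for odd $N$. By Eq.~(3), pure states with $L^z=0$ and bounded $N\xi_\pm$ are bounded in ${\cal H}^1$. Any such sequence has a subsequence converging in ${\cal H}^0$ to a normalized odd $f(z)$. The denominator in Eq.~(3) converges, and the numerator is lower semicontinuous and at least $4$. Hence $\liminf N\xi_\pm\ge F[f]\ge\kappa$. Mixed states do no better, since the numerator is linear in the state and the denominator is convex. This completes the proof of (B).

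We close with the idealizations involved. As in Ref.~[3], all components share one spatial mode. We have also assumed a known atom number, no losses, and perfect fast pulses. The first-order Trotter bound shows that of order $N^4$ pulses suffice, but we have not tried to reduce this number. The second and third steps are existence proofs and give no rate for the $o(1)$ in Eq.~(7), so at moderate $N$ the explicit $7:4:4$ cycle may be preferable. The bounds (6), in contrast, hold at every $N$. For even $N$ we attain $\kappa$ but do not claim that it is the smallest possible constant. The sign of $\lambda$ is immaterial: for $\lambda<0$ one sets $c=2|\lambda|N$, and only the signs of the $k^2$ terms change. Finally, Ref.~[3] relates $\xi_\pm$ to the entanglement of two effective modes when the level $|0\rangle$ is weakly depleted. In the states (14) the depleted fraction is below $\sigma$, and $N\xi_\pm\simeq1/(2\sigma)$ for small $\sigma$, so Heisenberg scaling is also available in that regime.

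To summarize, single-atom control improves the squeezing of a spin-1 condensate from order $N^{-2/3}$ to $\kappa/N$, and shortens the time from order $N^{1/3}/c$ to $\ln N/(2c)$. No control is faster at leading order. The same time yields asymptotically maximal three-mode entanglement and suffices to prepare the many-body singlet.

\begin{thebibliography}{99}
\bibitem{1} A. S\o rensen, L.-M. Duan, J. I. Cirac, and P. Zoller, Nature {\bf 409}, 63 (2001).
\bibitem{2} L. Pezz\`e, A. Smerzi, M. K. Oberthaler, R. Schmied, and P. Treutlein, Rev. Mod. Phys. {\bf 90}, 035005 (2018).
\bibitem{3} L.-M. Duan, J. I. Cirac, and P. Zoller, Phys. Rev. A {\bf 65}, 033619 (2002).
\bibitem{4} M. Kitagawa and M. Ueda, Phys. Rev. A {\bf 47}, 5138 (1993).
\bibitem{5} C. D. Hamley {\it et al.}, Nat. Phys. {\bf 8}, 305 (2012); T.-W. Mao {\it et al.}, arXiv:2212.09124; J. Cao {\it et al.}, arXiv:2312.10480.
\bibitem{6} N. Giovanoudis {\it et al.}, arXiv:2607.06842; S. J. Masson, arXiv:2610.11018.
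\bibitem{7} C. K. Law, H. Pu, and N. P. Bigelow, Phys. Rev. Lett. {\bf 81}, 5257 (1998).
\bibitem{8} A. Sala {\it et al.}, arXiv:1607.04119; P. Xu, S. Yi, and W. Zhang, arXiv:1907.13310.
\bibitem{9} T. Opatrn\'y, arXiv:1408.3265; arXiv:1409.0683.
\bibitem{10} T. Roscilde, M. Kumari, A. Cooper, and F. Mezzacapo, arXiv:2507.08206.
\bibitem{11} Y. C. Liu, Z. F. Xu, G. R. Jin, and L. You, Phys. Rev. Lett. {\bf 107}, 013601 (2011).
\bibitem{12} C. Shen and L.-M. Duan, arXiv:1304.3532; F. Chen {\it et al.}, arXiv:1909.12519; S. C. Carrasco {\it et al.}, arXiv:2201.01744.
\bibitem{13} Y. Chu, X. Li, and J. Cai, Phys. Rev. Lett. {\bf 130}, 170801 (2023); C. Yin, Phys. Rev. Lett. {\bf 134}, 130604 (2025).
\bibitem{14} L. Shou, T. C. Mooney, T. Upadhyaya, and A. V. Gorshkov, arXiv:2608.26241.
\bibitem{15} D. J. Wineland, J. J. Bollinger, W. M. Itano, and D. J. Heinzen, Phys. Rev. A {\bf 50}, 67 (1994). For the optimal states of two-level atoms, see A. S. S\o rensen and K. M\o lmer, Phys. Rev. Lett. {\bf 86}, 4431 (2001).
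\bibitem{16} R. Barnett, J. D. Sau, and S. Das Sarma, Phys. Rev. A {\bf 82}, 031602(R) (2010).
\bibitem{17} P. Wocjan, M. R\"otteler, D. Janzing, and T. Beth, Quantum Inf. Comput. {\bf 2}, 133 (2002).
\bibitem{18} R. Schubert, R. O. Vallejos, and F. Toscano, J. Phys. A {\bf 45}, 215307 (2012).
\bibitem{19} J. Sj\"ostrand, Asymptotic Anal. {\bf 6}, 29 (1992).
\bibitem{20} K. Beauchard and E. Pozzoli, arXiv:2410.02383; see also H. Parada, arXiv:2610.29940.
\bibitem{21} J. Moser, Trans. Am. Math. Soc. {\bf 120}, 286 (1965).
\end{thebibliography}

\end{document}
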